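# Goldstone boson dressing to all orders and an isospin strengthening of Soffer's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how a cloud with any number of Goldstone bosons can modify the distributions $f_1(x)$, $g_1(x)$ and $h_1(x)$ of a constituent quark. Six non-negative functions fix all nonstrange splitting functions and give a sharp, cutoff-independent inequality between the Gottfried sum and the axial and tensor charges. The one-boson transversity splitting function is negative, contrary to an earlier result, and two-pion states destroy its saturation of Soffer's inequality. For the nucleon itself the same decomposition gives model-independent bounds stronger than Soffer's, among them $2|h_1^u-h_1^d|\le f_1^u+g_1^u$. These bounds hold for three colors, are preserved by leading-order evolution, and reduce at $N_c\to\infty$ to those of Pobylitsa and Polyakov.

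## 1 Introduction

Constituent quarks surrounded by Goldstone (GS) bosons [1,2] account economically for the flavor asymmetry of the nucleon sea and for part of the missing nucleon spin. Suzuki [3] and Suzuki and Weise [4] applied this picture to all three twist-2 distributions. Keeping one boson, they obtained the relation $P+\Delta P=2\delta P$ among the unpolarized, helicity and transversity splitting functions, and predicted a strong suppression of $h_1^d$. Multi-pion states were only estimated. The later meson-cloud calculation of $h_1$ in ref. [5] also keeps one meson.

Their relation saturates the second of the positivity conditions

$$|g_1^q|\le f_1^q,\qquad 2|h_1^q|\le f_1^q+g_1^q, \tag{1}$$

which is Soffer's inequality [6,7]. To our knowledge it is still the strongest general bound on the nucleon's $h_1$ for $N_c=3$. It is the test applied in current work [8], and has recently been studied for spin-3/2 targets and for convolution kernels [9]. Pobylitsa and Polyakov [10] found the stronger conditions

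$$|g_1^u|\le \tfrac13 f_1^u,\qquad 2|h_1^u|\le \tfrac13 f_1^u+g_1^u\qquad (N_c\to\infty) \tag{2}$$

from the spin-flavor symmetry of the large-$N_c$ mean field. These constrain soliton models [11], but the first is violated by the measured distributions [10].

In this paper we remove the one-boson truncation. The method applies to any parent of spin 1/2 and isospin 1/2. For the proton it shows that the combination $2u-d$ obeys eq. (1) as if it were a single flavor:

$$2\,|2h_1^u-h_1^d|\;\le\;(2f_1^u-f_1^d)+(2g_1^u-g_1^d). \tag{3}$$

The method combines two known ideas. Nachtmann [12] classified spectators by isospin and obtained $2f_1^u\ge f_1^d$. Their classification by helicity and parity underlies eq. (1) [7,13]. Both appear, for particular spectators, in diquark models [14].

We first derive the decomposition. Let $|i\Lambda\rangle$ be the parent, moving along the 3-axis with isospin component $i$ and helicity $\Lambda$. Let $b_{j\lambda}$ remove a quark of flavor $j=u,d$, helicity $\lambda$ and light-cone momentum fraction $y$. The states

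$$\Psi_{j\lambda,\,i\Lambda}=b_{j\lambda}|i\Lambda\rangle$$

form a $4\times4$ matrix of spectator vectors. The quark distributions are inner products of these vectors, summed over color and transverse momentum. As in the derivation of eq. (1), the inner product is assumed positive. We expand in spin and isospin Pauli matrices, with $\sigma_0=\tau_0=1$:

$$\Psi=\sum_{\mu,a=0}^{3}\sigma_\mu\tau_a\,\phi_{\mu a}. \tag{4}$$

Consider a symmetry that acts on both the parent and the quark by a matrix $R$, and on the spectators by a unitary operator $V$. Up to an overall phase, $V\Psi=R^\dagger\Psi R$. The reflections in the two coordinate planes containing the 3-axis have $R=\sigma_1,\sigma_2$. Isospin rotations by $\pi$ give $R=\tau_1,\tau_2$.

Each $\sigma_\mu\tau_a$ commutes or anticommutes with each of these four matrices, and the sixteen sign patterns are all different. Any two of the $\phi_{\mu a}$ are therefore eigenvectors of some unitary $V$ with different eigenvalues, and are orthogonal. (The same argument is used for Pauli channels in quantum information theory.)

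A rotation by $\pi/2$ about the 3-axis makes the norms for $\mu=1,2$ equal. Isospin rotations do the same for $a=1,2,3$. Six non-negative functions of $y$ remain. For spectator isospin $I=0$ they are

$$N^0=\|\phi_{00}\|^2,\qquad U^0=\|\phi_{30}\|^2,\qquad F^0=\|\phi_{10}\|^2+\|\phi_{20}\|^2 .$$

For $I=1$, the functions $N^1,U^1,F^1$ are the corresponding sums over $a=1,2,3$. The letters stand for natural parity, unnatural parity and helicity flip.

By orthogonality, a parent density matrix $\rho$ produces the quark density matrix

$$\sum_{\mu,a}\|\phi_{\mu a}\|^2\;\sigma_\mu\tau_a\,\rho\,\sigma_\mu\tau_a .$$

Here $\sigma_3$ preserves helicity and reverses transverse spin. The matrices $\sigma_1$ and $\sigma_2$ reverse helicity, and their contributions to the transverse spin cancel. Only $\tau_1$ and $\tau_2$ change the flavor. Hence

$$P^I=N^I+U^I+F^I,\qquad \Delta P^I=N^I+U^I-F^I,\qquad \delta P^I=N^I-U^I, \tag{5}$$

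and the flavor-preserving and flavor-changing functions are

$$X_{u/u}=X^0+\tfrac13X^1,\qquad X_{d/u}=\tfrac23X^1\qquad (X=P,\ \Delta P,\ \delta P). \tag{6}$$

The exact replacement for the one-boson relation of refs. [3,4] is thus

$$P^I+\Delta P^I+2\delta P^I=4N^I,\qquad P^I+\Delta P^I-2\delta P^I=4U^I. \tag{7}$$

No expansion in the coupling or in the number of bosons has been made. Any cutoff that respects the symmetries above is allowed. For a dressed quark, the bare state contributes $Z\,\delta(1-y)$ to $N^0$.

These symmetries imply no further restriction. Take two pions with isospin indices $a,b$, momentum fractions $z_1+z_2=1-y$ and transverse momenta $\mathbf k_1,\mathbf k_2$. Consider the six wave functions

$$t^{ab}\,s\,(z_1-z_2)^n\,\chi(y,\mathbf k_1^2+\mathbf k_2^2), \tag{8}$$

where

$$t^{ab}\in\{\delta^{ab},\ \epsilon^{abc}\tau_c\},\qquad s\in\{1,\ \ \sigma_3(\mathbf k_1\times\mathbf k_2)_3,\ \ [\boldsymbol\sigma\times(\mathbf k_1+\mathbf k_2)]_3\},$$

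and $n=0$ or $1$ is fixed by Bose symmetry. Each respects the symmetries and contributes to exactly one of the six functions. Its $y$ dependence is set freely by $\chi$. Adding them to a bare component realizes any six non-negative functions whose total integral is at most one.

## 2 Gottfried sum and spin fractions for an arbitrary cloud

We keep the convolution framework of refs. [2–4]. The proton contains two dressed $u$ quarks and one dressed $d$ quark, whose constituents are probed incoherently. The bosons contribute only to $f_1$, and any sea inside them has $\bar u=\bar d$. A dressed quark now consists of one bare quark and arbitrarily many $\pi$, $K$, $\bar K$ and $\eta$ mesons.

The Gottfried sum is

$$GSR=\tfrac13-\tfrac23\mathcal A,\qquad \mathcal A=\int_0^1dx\,(\bar d-\bar u).$$

By isospin symmetry, $\mathcal A$ equals the asymmetry of a single dressed $u$ quark. A given Fock configuration contributes

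$$I_3^\pi+2I_3^{\bar K}=\tfrac12-I_3^q+I_3^{\bar K}-I_3^K,$$

where the superscripts refer to the pions, antikaons, bare quark and kaons, and we used conservation of $I_3$.

Suppose the configuration contains $n$ antikaons. If the bare quark is $u$ or $d$, there are $n$ kaons, and the contribution is at least $-n$ or $1-n$, respectively. If it is $s$, there are $n+1$ kaons, and the contribution is at least $-n$. Averaging gives

$$\langle P_{d/u}\rangle\le \mathcal A+\bar n, \tag{9}$$

where $\langle X\rangle=\int_0^1dy\,X(y)$ and $\bar n$ is the mean number of antikaons. The latter vanishes unless $K\bar K$ pairs are present. For a cloud of pions and $\eta$ mesons, eq. (9) is an equality.

The axial charges follow from their bare values by

$$\Delta u=\langle\Delta P_{u/u}\rangle\Delta u_0+\langle\Delta P_{d/u}\rangle\Delta d_0,\qquad \Delta d=\langle\Delta P_{u/u}\rangle\Delta d_0+\langle\Delta P_{d/u}\rangle\Delta u_0 .$$

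The same equations hold for the tensor charges with $\Delta\to\delta$. Eliminating the flavor-preserving moments, we get

$$\langle\Delta P_{d/u}\rangle=\frac{\Delta u_0\,\Delta d-\Delta d_0\,\Delta u}{(\Delta u_0)^2-(\Delta d_0)^2},\qquad \langle\delta P_{d/u}\rangle=\frac{\delta u_0\,\delta d-\delta d_0\,\delta u}{(\delta u_0)^2-(\delta d_0)^2}. \tag{10}$$

Positivity of $N^1,U^1,F^1$ and eq. (9) now give

$$\max\Big\{\langle\Delta P_{d/u}\rangle,\ \ 2|\langle\delta P_{d/u}\rangle|-\langle\Delta P_{d/u}\rangle\Big\}\le\frac{1-3\,GSR}{2}+\bar n . \tag{11}$$

By eq. (10), the left side involves only dressed and bare charges. The inequality is sharp: for $\bar n=0$ and $0\le\mathcal A\le2/3$, the states (8) realize every pair of moments that it allows.

Now let the bare charges have the SU(6) ratio $\Delta d_0/\Delta u_0=\delta d_0/\delta u_0=-1/4$. We leave their positive normalizations $\kappa=\Delta u_0+\Delta d_0$ and $\kappa_T=\delta u_0+\delta d_0$ free. The moments (10) become $(\Delta u+4\Delta d)/(5\kappa)$ and $(\delta u+4\delta d)/(5\kappa_T)$. With $G_A=\Delta u-\Delta d$, eq. (11) yields

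$$\Delta u+\Delta d\;\ge\;\tfrac35G_A-2\kappa(\mathcal A+\bar n)+\frac{4\kappa}{5\kappa_T}\,|\delta u+4\delta d| . \tag{12}$$

Take $\kappa\le1$, $G_A=1.27$ and the Drell–Yan value $\mathcal A=0.118\pm0.012$ [15]. Dropping the last term, we find

$$\Delta u+\Delta d\ge 0.53\pm0.02-2\bar n .$$

The empirical value adopted in ref. [4] is $0.39$. Reaching it would require $\bar n\gtrsim0.07$, nearly the single-kaon probability $0.09$ found there. The less precise input $GSR=0.235\pm0.026$ gives $0.47\pm0.08$ in place of $0.53\pm0.02$ and is not decisive alone.

Ref. [3] concluded from a one-boson calculation that dressing alone cannot reproduce both $G_A$ and the quark spin content. Eq. (12) extends this conclusion, for the SU(6) bare ratio, to pion clouds of any multiplicity and coupling strength.

## 3 Chiral-odd splitting function $\delta P(y)$

Consider first a spectator consisting of one pseudoscalar boson. The coefficient of $\sigma_0$ in its wave function is invariant under rotations about the 3-axis. It therefore depends on the single transverse momentum only through $\mathbf k^2$, and is even under reflections. The dressed and bare quarks have the same parity, so the negative parity of the boson requires this coefficient to be odd. It must vanish.

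Thus $N^I=0$ for every one-boson wave function, and eq. (7) gives

$$P+\Delta P=-2\,\delta P,\qquad \delta P\le0 . \tag{13}$$

The sign is opposite to that of refs. [3,4]. Since their prediction for $h_1^d$ depends on it, we confirm it in two other ways.

The first is a direct calculation. For quark axial coupling $g_A=1$, a chiral rotation brings the quark–pion Lagrangian of ref. [1] to the form

$$\mathcal L=\bar\psi\big(i\not\!\partial-m\,e^{i\gamma_5\boldsymbol\tau\cdot\boldsymbol\pi/f_\pi}\big)\psi . \tag{14}$$

Let the parent have momentum $p$ and spinor $w$. Let the pion have momentum $k$ and fraction $z=1-y$. Define

$$E(z)=z^2m^2+(1-z)m_\pi^2,\qquad D=(p-k)^2-m^2=-\frac{\mathbf k^2+E(z)}{z}.$$

At tree level,

$$\langle\pi^a|\psi|p\rangle=\frac{m}{f_\pi}\,\frac{\not\!p\,-\not\!k+m}{D}\,i\gamma_5\tau_a w=\frac{m}{f_\pi D}\,i\gamma_5\not\!k\,\tau_a w . \tag{15}$$

The light-cone wave function is obtained with the projector $\Lambda_+=\gamma^-\gamma^+/4$, where $\gamma^\pm=\gamma^0\pm\gamma^3$. On its range, helicity and transversity are $\sigma_3=\gamma_5$ and $\sigma_j=\gamma^j\gamma_5$ for $j=1,2$. Up to a multiple of $\gamma^+$, which $\Lambda_+$ annihilates, $\not\!k=z\not\!p-\mathbf k\cdot\boldsymbol\gamma$. The projection of eq. (15) is therefore

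$$\frac{im}{f_\pi D}\,(zm\,\sigma_3+\mathbf k\cdot\boldsymbol\sigma)\,\tau_a\,\Lambda_+w .$$

The helicity-conserving term is proportional to $\sigma_3$, so it reverses the transverse spin. Using the measure $d^2k/(16\pi^3z)$ and the isospin factor 2 for $u\to d\pi^+$, we obtain

$$\{U_\pi,\ F_\pi\}=\frac{m^2}{8\pi^2f_\pi^2}\int d\mathbf k^2\;\frac{z\,\{z^2m^2,\ \mathbf k^2\}}{[\mathbf k^2+E(z)]^2}, \tag{16}$$

with a cutoff understood. The combinations $P_\pi=U_\pi+F_\pi$ and $\Delta P_\pi=U_\pi-F_\pi$ agree with refs. [3,4], while $\delta P_\pi=-U_\pi$.

The second check uses chiral perturbation theory. For a heavy spin-1/2 isodoublet, the relative nonanalytic corrections to the isovector unpolarized, helicity and transversity moments (other than the conserved charge) are [16]

$$-(3g_A^2+1)\ell,\qquad -(2g_A^2+1)\ell,\qquad -\tfrac12(4g_A^2+1)\ell,\qquad \ell=\frac{m_\pi^2\ln m_\pi^2}{(4\pi f_\pi)^2}. \tag{17}$$

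For a large transverse cutoff, the two integrals in eq. (16) are $z-z(1-z)m_\pi^2/E$ and $-z\ln E$, the latter up to a term independent of $m_\pi$. Since

$$\int_0^1dz\,\frac{z(1-z)}{E(z)}=-\frac{\ln m_\pi^2}{2m^2}+O(1),$$

both $\langle U_\pi\rangle$ and $\langle F_\pi\rangle$ contain $+\ell$. The logarithm comes from $y\to1$ and is the same in all moments.

The isovector renormalization factor is $1-\tfrac32\langle P_\pi\rangle-\tfrac12\langle X_\pi\rangle$. For $X=P,\Delta P,\delta P$ it contains $-4\ell$, $-3\ell$ and $-\tfrac52\ell$, in agreement with eq. (17) at $g_A=1$. A positive $\delta P_\pi$ would give $-\tfrac72\ell$.

We can now correct the tensor charges. Ref. [4] gives

$$Z=0.67,\qquad (\langle P_\pi\rangle,\langle\Delta P_\pi\rangle)=(0.16,-0.06),\qquad (\langle P_\eta\rangle,\langle\Delta P_\eta\rangle)=(0.06,-0.03).$$

Eq. (13) then fixes $\langle\delta P_\pi\rangle=-0.05$ and $\langle\delta P_\eta\rangle=-0.015$. We insert these and the bare charges $(\delta u_0,\delta d_0)=(1.17,-0.29)$ of ref. [3] in

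$$\delta d=\Big(Z+\tfrac12\langle\delta P_\pi\rangle+\tfrac16\langle\delta P_\eta\rangle\Big)\delta d_0+\langle\delta P_\pi\rangle\,\delta u_0$$

and in the corresponding equation for $\delta u$. The result is

$$(\delta u,\delta d)=(0.77,-0.24),$$

in place of the published $(0.80,-0.15)$. The ratio $\delta d/\delta u$ changes from $-0.19$ to $-0.32$, close to the helicity ratio $\Delta d/\Delta u=-0.34$ of the same model. The predicted contrast between the two ratios disappears.

Only states with at least two bosons can make $\langle\delta P_{d/u}\rangle$ positive. If their total probability is $\Pi_2$, eqs. (5) and (6) give

$$\langle\delta P_{d/u}\rangle\le\tfrac23\Pi_2-\langle U_\pi\rangle .$$

With $\langle U_\pi\rangle=0.05$, restoring the value $+0.05$ would need $\Pi_2\ge0.15$.

We next show that two-pion states destroy the saturation. Let $p'=p-k_1-k_2$, and let $D_i$, $E_i$ refer to pion $i$. The field equation of (14), together with eq. (15), gives

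$$(\not\!p'-m)\langle\pi^a\pi^b|\psi|p\rangle=-\frac{m}{f_\pi^2}\Big[\delta^{ab}+m\,\tau_b\tau_a\frac{\not\!k_1}{D_1}+m\,\tau_a\tau_b\frac{\not\!k_2}{D_2}\Big]w .$$

The Dirac equation implies

$$(\not\!p'+m)w=(2m\,-\not\!k_1-\not\!k_2)w,\qquad (\not\!p'+m)\not\!k_1w=-(D_1+\not\!k_2\not\!k_1)w,$$

and the same with $1\leftrightarrow2$. Hence

$$\langle\pi^a\pi^b|\psi|p\rangle=\frac{m}{f_\pi^2(p'^2-m^2)}\Big[\delta^{ab}(\not\!k_1+\not\!k_2)+m\,\tau_b\tau_a\frac{\not\!k_2\not\!k_1}{D_1}+m\,\tau_a\tau_b\frac{\not\!k_1\not\!k_2}{D_2}\Big]w .$$

At $\mathbf k_1=\mathbf k_2=0$ we have $\Lambda_+\not\!k_2\not\!k_1=(z_2/z_1)\,m_\pi^2\Lambda_+$ and $D_i=-E_i/z_i$. The $I=1$ part of the projected amplitude is then

$$\frac{m^2m_\pi^2}{f_\pi^2(p'^2-m^2)}\Big(\frac{z_2}{E_1}-\frac{z_1}{E_2}\Big)\,i\epsilon^{abc}\tau_c\,\Lambda_+w . \tag{18}$$

This is proportional to the unit spin matrix, so it contributes to $N^1$. For $m_\pi>0$ and fixed $y$, the bracket tends to $(1-y)/m_\pi^2$ as $z_1\to0$. By continuity, the $\sigma_0$ amplitude is nonzero on an open set of pion momenta.

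For any nowhere-vanishing cutoff function, such as the exponential one of ref. [3], it follows that $N^1(y)>0$ at order $f_\pi^{-4}$. Eq. (16) gives $U^1(y)>0$ at order $f_\pi^{-2}$. Therefore

$$P^1+\Delta P^1-2|\delta P^1|=4\min(N^1,U^1)>0\qquad\text{for all }0<y<1 .$$

By eq. (6), neither the flavor-changing nor the flavor-preserving splitting functions saturate Soffer's inequality beyond one boson.

## 4 Positivity bounds on $h_1(x)$ in the nucleon

We now take the parent in eq. (4) to be the nucleon. No constituent quark model or convolution formula is assumed. The spectators may contain any number of quarks, antiquarks and gluons, and the gauge link does not act on flavor.

For $X=f_1,g_1,h_1$ in the proton, eq. (6) reads $X^u=X^0+\tfrac13X^1$ and $X^d=\tfrac23X^1$. Thus $2X^u-X^d=2X^0$ isolates the isoscalar spectators. With $q_\pm=(f_1^q\pm g_1^q)/2$, positivity of the six functions is equivalent to

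$$d_-\ge0,\qquad |h_1^d|\le d_+, \tag{19}$$

$$2u_-\ge d_-,\qquad |2h_1^u-h_1^d|\le2u_+-d_+ \tag{20}$$

at every $x$. Eq. (19) is the usual condition (1) for $d$ quarks. The inequalities $2u_\pm\ge d_\pm$ contained in eq. (20) are Nachtmann's inequality [12] for each helicity separately. The transversity bound in eq. (20) is the new result (3). Antiquarks form the doublet $(\bar d,-\bar u)$, so they obey the same bounds with $u\to\bar d$ and $d\to\bar u$.

The triangle inequality gives

$$|(2h_1^u-h_1^d)\pm h_1^d|\le 2u_+ .$$

The upper sign recovers Soffer's inequality for $u$ quarks. The lower sign gives

$$|h_1^u-h_1^d|\le\tfrac12\,(f_1^u+g_1^u). \tag{21}$$

The isovector transversity, which is the combination usually computed on the lattice, is thus bounded by $u_+$ alone. Eq. (1) gives only $u_++d_+$.

The improvement is strict whenever $d_+>0$. In the $(h_1^u,h_1^d)$ plane, Soffer's rectangle shrinks to a parallelogram with a fraction $1-d_+/(2u_+)$ of its area. In particular, $h_1^u=u_+$ forces $h_1^d=+d_+$. Wherever the two transversities have opposite signs, as their charges do,

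$$|h_1^u|\le u_+-\tfrac12\big(d_++|h_1^d|\big),$$

and the $u$ quark cannot saturate Soffer's inequality.

At large $N_c$ one has $f_1^u=f_1^d$, $g_1^u=-g_1^d$ and $h_1^u=-h_1^d$ at leading order [10]. The three distributions of $2u-d$ become $f_1^u$, $3g_1^u$ and $3h_1^u$, and eq. (20) turns into eq. (2). Eq. (20) is therefore an exact finite-$N_c$ form of the Pobylitsa–Polyakov bounds. Their factor $1/3$ follows from isospin and large-$N_c$ counting alone.

Eqs. (19) and (20) are the complete set of homogeneous pointwise constraints under our assumptions. To see this, replace the two pions in eq. (8) by two quarks in a color antitriplet and spin singlet, with isospin 0 or 1. Fermi statistics requires the same exponent $n$. Multiply by a symmetric function that keeps $y$ near a chosen $x$ and keeps $z_1,z_2$ away from that neighborhood. Antisymmetrization then adds no term at $x$. These three-quark states realize arbitrary ratios of the six non-negative functions at that point.

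The bounds are also stable under leading-order evolution to higher scales. We adapt the argument used for eq. (1) in ref. [17]. Put

$$v_\pm=2u_\pm-d_\pm,\qquad Y_\pm=v_+\pm(2h_1^u-h_1^d),\qquad dt=\frac{\alpha_s}{2\pi}\,d\ln Q^2 .$$

The leading-order kernels are flavor independent. They satisfy $\Delta P_{qq}=P_{qq}$ and $P_{qq}-\delta P_{qq}=C_F(1-y)$, with $\delta P_{qq}=2C_F\,y/(1-y)$ for $y<1$. Consequently

$$\frac{dv_\pm}{dt}=P_{qq}\otimes v_\pm+S_\pm,\qquad \frac{dY_\pm}{dt}=\delta P_{qq}\otimes Y_\pm+C_F(1-y)\otimes v_++S_+ . \tag{22}$$

Here $\otimes$ is the usual convolution, and $S_\pm$ is the gluon source for one quark flavor of the given helicity. It enters with coefficient $2-1=1$. It is non-negative because leading-order evolution preserves the positivity of all helicity densities [17].

All kernels in eq. (22) are non-negative for $y<1$. The virtual terms at $y=1$ only rescale a distribution and cannot change its sign. Hence $v_\pm\ge0$ is preserved, and then so is $Y_\pm\ge0$. These four conditions are eq. (20).

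The size of the improvement can be seen in any description without antiquarks. There eq. (3) integrates to

$$|2\delta u-\delta d|\le\tfrac12\,(3+2\Delta u-\Delta d). \tag{23}$$

The hadron-scale axial charges used in ref. [8] are $\Delta u=0.95$ and $\Delta d=-0.30$. For them the right side is $2.60$, while eq. (1) allows $3.30$. The bare input of ref. [3] gives $2.63$ on the left and $2.635$ on the right.

The nonrelativistic SU(6) proton gives $3$ on both sides of eq. (23), and also saturates eq. (21). Ref. [7] observed that this model saturates Soffer's inequality for $d$ quarks but not for $u$ quarks. It does saturate both transversity bounds in eqs. (19) and (20).

Finally, the isospin part of the argument can be used alone, at fixed quark transverse momentum. Write $\Psi=\sum_a\tau_a\Phi_a$, where the $\Phi_a$ are spin matrices of spectator vectors. Entries of different $\Phi_a$ are orthogonal, and $\Phi_1,\Phi_2,\Phi_3$ have equal Gram matrices. The quark–nucleon spin matrix of $2u-d$ is therefore twice the Gram matrix of $\Phi_0$, and is positive. All single-flavor positivity bounds on transverse-momentum-dependent distributions [18] thus hold for $2u-d$ under the same assumptions.

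## 5 Conclusions

Six non-negative functions describe the nonstrange twist-2 quark content of any parent with spin 1/2 and isospin 1/2. For a dressed constituent quark they replace the one-boson relation of refs. [3,4] by the exact identities (7), and give the sharp inequality (11) for any number of GS bosons. The one-boson transversity splitting function is negative. Its saturation of Soffer's inequality fails at the two-pion level.

For the nucleon they give the bounds (20) and (21), which strengthen Soffer's inequality and extend the large-$N_c$ bounds to three colors. The only assumption added to Soffer's is isospin symmetry, so corrections from $m_d-m_u$ and electromagnetism are neglected. Like eq. (1), the bounds need not hold in an arbitrary subtraction scheme beyond leading order [19]. They require no input beyond the unpolarized and helicity distributions already used to impose Soffer's inequality in fits of $h_1$.
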